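# A short proof of global existence for the attractive plasma–charge system in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caprino, Marchioro, Miot and Pulvirenti proved that a planar Vlasov–Poisson plasma with attracting point charges has a global solution. Its relative energy stays bounded, its density is at most logarithmic near the charges, and almost no particle hits a charge. We give a short elementary proof, for any number of charges and under a weaker hypothesis. The main step is to measure the kinetic energy of a particle in a frame that expands around each charge. This creates a friction term which absorbs the unbounded velocities, and a linear Gronwall inequality follows.

## 1. Introduction

### The theorem

Let $K(x)=x/|x|^2$ on $\mathbb R^2$. The unknowns are a plasma density $f(t,x,v)$ and $N\ge1$ point charges with positions $\xi_i(t)$ and velocities $\eta_i(t)$. Write $Z_t(z)=(X,V)$ for the plasma trajectory starting at $z=(x,v)$. The system is

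$$\dot X=V,\qquad \dot V=E(t,X)-\sum_i K(X-\xi_i),\tag{1}$$

$$\dot\xi_i=\eta_i,\qquad \dot\eta_i=-E(t,\xi_i)+\sum_{j\ne i}K(\xi_i-\xi_j),\tag{2}$$

$$f(t,Z_t(z))=f_0(z),\qquad \rho=\int f\,dv,\qquad E=K*\rho.\tag{3}$$

Put $\ln_-r=\max(0,-\ln r)$ and

$$\ell(t,x)=\sum_i\ln_-|x-\xi_i(t)|,\qquad h_i(t,x,v)=\tfrac12|v-\eta_i(t)|^2+\ln|x-\xi_i(t)|.$$

The *relative energy* is $h=h_i$, where $\xi_i(t)$ is the charge nearest to $x$. Ties are broken by taking the smallest index.

**Theorem.** *Let distinct positions $\xi_i(0)$ and arbitrary velocities $\eta_i(0)$ be given. Let $f_0$ be a bounded probability density that vanishes outside*

$$S=\{(x,v):\ x\neq\xi_i(0)\text{ for all }i,\ \ h(0,x,v)\le C_0\}$$

*for some $C_0$. For every $T>0$, system (1)–(3) has a solution on $[0,T]$ with the following properties.*

* **(a)** *$f\in L^\infty([0,T];L^1\cap L^\infty)$, the field $E$ is bounded and continuous, $\xi_i,\eta_i\in C^1([0,T])$, and the charges never meet.*
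* **(b)** *For $f_0\,dz$-almost every $z$, equation (1) has a unique $C^1$ solution on $[0,T]$. It meets no charge, and $f(t,Z_t(z))=f_0(z)$ for all $t$.*
* **(c)** *For every $z\in S$, as long as its trajectory exists, $|X|\le C$ and $|h(t,Z_t(z))-h(0,z)|\le C$.*
* **(d)** *$\rho(t,x)\le C(1+\ell(t,x))$ for all $(t,x)$.*

Throughout, $C$ denotes constants depending only on $T$, $N$, $C_0$, $\|f_0\|_\infty$ and the initial data of the charges. We fix a Borel representative of $f_0$ with $0\le f_0\le\|f_0\|_\infty\mathbf 1_S$ everywhere.

### Previous results

The main theorem of Caprino, Marchioro, Miot and Pulvirenti [3, Theorem 1] is the case $N=1$, under the two-sided hypothesis $|h(0,\cdot)|\le C_0$ on the support of $f_0$. Their conclusion $\mathcal H(T)\le C$, a uniform bound on $|h(t,Z_t(z))|$, follows from (c). Their result for $N$ charges [3, Theorem 3] is also contained in the theorem, because its support condition implies $|h_i(0,\cdot)|\le C_0$ for the nearest charge. Our one-sided hypothesis also admits every bounded, compactly supported probability density.

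To my knowledge, the proof in [3] is the only previous one. It is still the reference for the planar attractive problem in the 2026 paper [11]. Other work on the attractive case concerns weak solutions, or small radial data in three dimensions; see [7] and the references there. The relative energy was introduced for the repulsive problem [2, 8], where it controls the velocity directly. Like [3], we do not prove uniqueness for the coupled system.

### What is new

Take one charge. Put $y=X-\xi$, $w=V-\eta$ and $A=E(t,X)+E(t,\xi)$. Then $\dot y=w$ and $\dot w=A-K(y)$, so $\dot h=w\cdot A$. The difficulty of the attractive case is that $h$ does not control $w$.

Now replace $w$ by $w-y$ in the kinetic energy. Since $y\cdot K(y)=1$,

$$\frac d{dt}\Big(\tfrac12|w-y|^2+\ln|y|\Big)=1+(w-y)\cdot(A-y)-|w-y|^2\le 1+\tfrac14|A-y|^2.\tag{4}$$

The velocity has disappeared from the right-hand side. Using $w+y$ gives a lower bound in the same way.

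The table lists what this inequality and two further observations replace. Numbers refer to the arXiv version of [3].

| Task | In [3] | Here |
|---|---|---|
| Bounding $h$ for one charge | Total energy, a refined field bound, a current estimate, a modulus of continuity for $E$ and a potential identity (Propositions 1–5, Lemma 2, Theorem 2) | Inequality (4) and a crude field bound |
| Convergence of trajectories | Cauchy estimates in $L^1$ and a second-order Gronwall lemma (Proposition 7, Lemma 4) | Osgood's theorem, since $E$ is log-Lipschitz away from the charges |
| Excluding collisions | A measure estimate for near-collisions by time discretization (Lemma 3) | The same field bound and Fatou's lemma |
| Several charges | Separation of the charges, then two nested time iterations (Section 6) | Separation of the charges, then a cutoff in (4) |

Several ingredients are borrowed. Identity (4) combines the energy identity with the classical virial identity. Related radial identities are used for the repulsive problem in [4, 8, 10], and expanding frames are used for dispersion estimates in [5]. Bounding the field through the velocity support is the classical planar method [9]. The collision argument is in the spirit of [1]. The truncation of the data and the energy argument for Lemma 1 follow [3].

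No result of these papers is used. We need only basic real analysis and textbook facts about ordinary differential equations.

## 2. The regularized system

For $0<\varepsilon\le1$ put $G_\varepsilon(x)=\frac12\ln(|x|^2+\varepsilon^2)$ and $K_\varepsilon=\nabla G_\varepsilon$, and put $K_0=K$. Then

$$\ln|x|\le G_\varepsilon(x)\le|x|,\qquad |K_\varepsilon(x)|\le\frac1{|x|},\qquad |\nabla K_\varepsilon(x)|\le\frac1{|x|^2+\varepsilon^2}.\tag{5}$$

By the definition of $S$,

$$|x|\le C\quad\text{and}\quad|v|^2\le C(1+\ell(0,x))\qquad\text{on }S.\tag{6}$$

Hence $S_\varepsilon=\{(x,v)\in S:\ |x-\xi_i(0)|\ge\varepsilon\text{ for all }i\}$ is bounded.

In (1)–(3), replace $K$ by $K_\varepsilon$ and $f_0$ by $f_0^\varepsilon=f_0\mathbf 1_{S_\varepsilon}$. With

$$E(t,x)=\int K_\varepsilon(x-X_t(z))\,f_0^\varepsilon(z)\,dz,$$

equations (1)–(2) form an ODE with globally Lipschitz right-hand side in the Banach space $C_b(S_\varepsilon;\mathbb R^4)\times\mathbb R^{4N}$. Picard's theorem gives a global solution.

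Equation (1) then defines a flow $Z_t$ on all of $\mathbb R^4$, which preserves Lebesgue measure by Liouville's theorem. The function $f(t)=f_0^\varepsilon\circ Z_t^{-1}$ satisfies the regularized (3), with $0\le f\le\|f_0\|_\infty$ and $\int\rho\,dx\le1$.

Until Section 4, all unknowns refer to this solution. Constants never depend on $\varepsilon$.

**Lemma 1.** *There is $d\in(0,1]$ such that for $\varepsilon\le d$, $t\in[0,T]$ and $i\ne j$,*

$$3d\le|\xi_i-\xi_j|\le C,\qquad|\eta_i-\eta_j|\le C.$$

For one charge the lemma is empty, and we take $d=1$. For $N\ge2$ it is proved in Section 5, using only the present section. From now on $\varepsilon\le d$. Note that if $\xi_i$ is the charge nearest to $x$, then $|x-\xi_j|>d$ for all $j\ne i$.

## 3. The a priori estimate

Write $y_i=x-\xi_i(t)$ and $h_i^\varepsilon=\frac12|v-\eta_i|^2+G_\varepsilon(y_i)$.

**Proposition 2.** *For $t\in[0,T]$ and $z\in S_\varepsilon$:*

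* **(i)** *$\rho\le C(1+\ell)$, $\displaystyle\ \sup_x\int\frac{\rho(t,x')}{|x-x'|}\,dx'\le C$, and $|\xi_i|+|\eta_i|+|\dot\eta_i|\le C$.*
* **(ii)** *$|X|\le C$ and $|V|^2\le C(1+\ell(t,X))$.*
* **(iii)** *If $|X-\xi_j|>d$ for all $j\ne i$, then $|h_i^\varepsilon(t,Z_t(z))-h(0,z)|\le C$.*

*Proof.* **Step 1: the modified energies.** Fix a smooth function $\chi$ on $\mathbb R^2$ with $\chi(y)=1$ for $|y|\le d$ and $\chi(y)=0$ for $|y|\ge2d$. Define

$$u_\pm(t,x)=\eta_1+\sum_i\chi(y_i)\,(\eta_i-\eta_1\pm y_i),\qquad U(t,x)=\sum_iG_\varepsilon(y_i),$$

$$L_\pm(t,x,v)=\tfrac12|v-u_\pm|^2+U.$$

By Lemma 1, $u_\pm=\eta_i\pm y_i$ in the disc $|y_i|<d$, and everywhere

$$|\nabla u_\pm|\le C,\qquad|u_\pm-\eta_i|\le C\min(1,|y_i|)\quad\text{for every }i.\tag{7}$$

Suppose that $|y_j|>d$ for all $j\ne i$. For these $j$ we have $\ln d\le G_\varepsilon(y_j)\le|y_i|+C$. Expanding the square in $L_\pm$ and using (7) therefore gives

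$$|L_\pm-h_i^\varepsilon|\le C\big(1+|y_i|+|y_i|\,|v-\eta_i|\big).\tag{8}$$

Apply this at $t=0$, with $z\in S_\varepsilon$ and $i$ the index of the nearest charge. The right-hand side is bounded because $|y_i|e^{|v-\eta_i|^2/2}\le e^{C_0}$. Also $0\le h_i^\varepsilon-h\le\frac12\ln2$, because $|y_i|\ge\varepsilon$. Thus

$$|L_\pm(0,z)-h(0,z)|\le C\qquad(z\in S_\varepsilon).\tag{9}$$

Set

$$Q(t)=\max\Big(1,\ \sup_{z\in S_\varepsilon}L_+(t,Z_t(z))\Big).$$

This function is finite and continuous, since $S_\varepsilon$ is bounded. By (9), $Q(0)\le C$.

**Step 2: friction.** Fix a sign, write $u=u_\pm$, and let $D=\partial_t+u\cdot\nabla_x$. We have $Dy_i=u-\eta_i$ and, by Lemma 1, $|\dot\eta_i|\le\|E(t)\|_\infty+C$. So (5) and (7) give

$$|Du|\le C(1+\|E(t)\|_\infty),\qquad |DU|=\Big|\sum_iK_\varepsilon(y_i)\cdot(u-\eta_i)\Big|\le C.$$

Follow a trajectory from $S_\varepsilon$ and put $p=V-u(t,X)$. Along it, functions of $(t,x)$ are differentiated by $D+p\cdot\nabla$, and $\dot V=E-\nabla U$. Hence

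$$\dot L_\pm=p\cdot\big(E-\nabla U-Du-(p\cdot\nabla)u\big)+DU+p\cdot\nabla U.$$

The singular terms $p\cdot\nabla U$ cancel. Since $|p\cdot(E-Du)|\le|p|^2+\frac14|E-Du|^2$, we obtain

$$\pm\dot L_\pm\le\big[\,|p|^2\mp p\cdot(p\cdot\nabla)u_\pm\big]+C\big(1+\|E(t)\|_\infty^2\big).$$

Inside the discs $|y_i|<d$ we have $(p\cdot\nabla)u_\pm=\pm p$, so the bracket vanishes.

Outside these discs $U\ge N\ln d$, so $\frac12|V-u_+|^2\le Q-N\ln d$. By (7), the bracket is then at most $C|p|^2\le CQ$. In both cases

$$\pm\dot L_\pm\le C\big(Q(t)+\|E(t)\|_\infty^2\big).\tag{10}$$

**Step 3: closing the estimate.** If $f(t,x,v)\ne0$, then $\frac12|v-u_+(t,x)|^2\le Q-U\le Q+\ell$. Integrating over this disc of velocities gives

$$\rho\le2\pi\|f_0\|_\infty\,(Q+\ell).$$

Split the integral below at $|x-x'|=r:=Q^{-1/2}\le1$. Outside, use $\int\rho\le1$. Inside, use the bound on $\rho$. The term with $\ell$ contributes at most $C$ by Hölder's inequality, since $\|\ell(t)\|_{L^3}\le C$ and $|x|^{-1}\in L^{3/2}_{\rm loc}$. Thus

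$$|E(t,x)|\le\int\frac{\rho(t,x')}{|x-x'|}\,dx'\le\frac1r+CQr+C\le C\sqrt Q.$$

Now (10) gives $\pm\dot L_\pm\le CQ$. The upper sign yields $Q(t)\le Q(0)+C\int_0^tQ$, so $Q\le C$ by Gronwall's lemma. Together with (2), this proves (i). It also proves

$$\pm\big(L_\pm(t,Z_t(z))-L_\pm(0,z)\big)\le C.\tag{11}$$

By (i) and (7), $u_+$ is bounded, so $|V|^2\le C(1+\ell(t,X))$. In particular $|V|\le C$ whenever $X$ lies outside a fixed large disc. Since $|X|\le C$ initially, this proves (ii).

Finally, in the situation of (iii), we have $|y_i|\le C$ and $|V-\eta_i|^2\le C(1+\ln_-|y_i|)$. So the right-hand side of (8) is bounded at $(t,Z_t(z))$. Combining (8), (11) and (9) gives $\pm\big(h_i^\varepsilon(t,Z_t(z))-h(0,z)\big)\le C$ for both signs. ∎

## 4. Proof of the theorem

We use the following classical facts, due to Osgood and Kamke [6, Ch. II §3 and Ch. III §6].

> Let $b(t,z)$ be continuous on a relatively open set $\mathcal O\subset[0,T]\times\mathbb R^4$. Suppose that, locally in $\mathcal O$, it has a modulus of continuity in $z$ of the form $c\,s\ln(1/s)$. Then a unique maximal solution of $\dot Z=b(t,Z)$ passes through each point of $\mathcal O$.
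>
> Suppose also that continuous fields $b_n$ converge to $b$ locally uniformly in $\mathcal O$, and that $(t_n,z_n)\to(t_0,z_0)\in\mathcal O$. Let $I$ be a compact interval on which the solution through $(t_0,z_0)$ exists. Then the maximal solutions of $\dot Z=b_n(t,Z)$ through $(t_n,z_n)$ exist on $I$ for large $n$, and converge to it uniformly on $I$.

We now mark the regularized solutions by a superscript.

**Step 1: the field and the charges.** For $0\le\varepsilon\le\delta\le1$ we have $|K_\varepsilon-K_\delta|\le|K-K_\delta|$. The function $|K-K_1|=|x|^{-1}(1+|x|^2)^{-1}$ lies in $L^{3/2}$. Scaling and Hölder's inequality therefore give

$$\|(K_\varepsilon-K_\delta)*g\|_\infty\le C\delta^{1/3}\|g\|_{L^3}.\tag{12}$$

By Proposition 2(i) and (ii), $\|\rho^\varepsilon(t)\|_{L^3}\le C$ and $\int|V^\varepsilon_t|f_0^\varepsilon\,dz\le C$. So for any $\delta\in(0,1]$, every $E^\varepsilon$ lies within $C\delta^{1/3}$ of

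$$\int K_{\max(\varepsilon,\delta)}\big(x-X_t^\varepsilon(z)\big)f_0^\varepsilon(z)\,dz,$$

which is $C\delta^{-2}$-Lipschitz in $(t,x)$. The bounded family $E^\varepsilon$ is thus equicontinuous. So are $\xi_i^\varepsilon$ and $\eta_i^\varepsilon$, by (i).

By the Arzelà–Ascoli theorem there is a sequence $\varepsilon_n\to0$ along which $E^n\to E$ locally uniformly and $(\xi_i^n,\eta_i^n)\to(\xi_i,\eta_i)$ uniformly. The limit $E$ is bounded and continuous. The charges stay at least $3d$ apart, so the integral form of (2) passes to the limit. Hence (2) holds and $\xi_i,\eta_i\in C^1$.

**Step 2: the trajectories.** Let $x$ be at distance at least $3r$ from every $\xi_i(t)$, where $r\le1$, and let $0<s=|x-x'|\le r/2$. For large $n$, (i) gives $\rho^n(t,y)\le C_r$ when $|y-x|<r$.

Split the convolution at $|y-x|=2s$ and $|y-x|=r$. Use the bound (5) on $K_\varepsilon$ in the inner region, and the bound on $\nabla K_\varepsilon$ in the other two. This gives

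$$|E^n(t,x)-E^n(t,x')|\le C_r\,s+C_r\,s\ln\frac r{2s}+\frac{4s}{r^2}\le C_r\,s\ln\frac1s.$$

The same bound holds for $E$. The ODE facts therefore apply to (1) on

$$\mathcal O=\{(t,x,v):\ x\ne\xi_i(t)\text{ for all }i\},$$

where the regularized vector fields converge locally uniformly.

Each $z\in S$ thus has a unique maximal trajectory $Z_t(z)$, and $Z_t^n(z)\to Z_t(z)$ as long as it exists. Since $z\in S_{\varepsilon_n}$ for large $n$, the bounds (ii) and (iii) pass to the limit. Taking in (iii) the index of the charge nearest to $X_t(z)$ proves (c).

**Step 3: no collisions.** Put

$$J_n(z)=\sum_i\int_0^T\frac{dt}{|X_t^n(z)-\xi_i^n(t)|}.$$

The integral bound in (i), evaluated at the charges, says that

$$\int J_n\,f_0^{\varepsilon_n}\,dz=\sum_i\int_0^T\!\!\int\frac{\rho^n(t,x)}{|x-\xi_i^n(t)|}\,dx\,dt\le C.$$

By Fatou's lemma, $\liminf J_n(z)<\infty$ for $f_0\,dz$-almost every $z\in S$. Fix such a $z$, and suppose that its maximal trajectory exists only on $[0,\tau)$, with $\tau\le T$. By Fatou's lemma again,

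$$\sum_i\int_0^\tau\frac{dt}{|X_t-\xi_i(t)|}<\infty.\tag{13}$$

So $\dot V$ is integrable. Hence $X$ is Lipschitz and $Z_t$ has a limit as $t\uparrow\tau$. By maximality, $X_t\to\xi_i(\tau)$ for some $i$. But then $|X_t-\xi_i(t)|\le C_z(\tau-t)$, which contradicts (13).

Thus the set $\Omega$ of points of $\mathbb R^4$ whose trajectory exists in $\mathcal O$ on all of $[0,T]$ has full $f_0\,dz$-measure.

**Step 4: the density.** By uniqueness and continuous dependence, forward and backward in time, $\Omega$ and $Z_t(\Omega)$ are open and $Z_t$ is a homeomorphism between them. Its inverse is jointly continuous in time and space. Moreover, $Z_t^n\to Z_t$ on $\Omega$ and $(Z_t^n)^{-1}\to Z_t^{-1}$ on $Z_t(\Omega)$.

Let $A\subset\Omega$ be open and put $B=Z_t(A)$. Then $\mathbf 1_A\le\liminf\mathbf 1_B\circ Z_t^n$. Since $Z^n_t$ preserves measure, Fatou's lemma gives $|A|\le|B|$. The inverse maps give $|B|\le|A|$. Hence $Z_t$ preserves Lebesgue measure.

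Define $f(t)=f_0\circ Z_t^{-1}$ on $Z_t(\Omega)$ and $f(t)=0$ elsewhere, and let $\rho=\int f\,dv$. Then $f(t)\,dz$ is the image of $f_0\,dz$ under $Z_t$, and $0\le f\le\|f_0\|_\infty$. This completes (a) and (b).

By Step 2, $f(t,x,v)\ne0$ implies $|x|\le C$ and $|v|^2\le C(1+\ell(t,x))$. This proves (d), and also $\|\rho(t)\|_{L^3}\le C$.

It remains to identify $E$. For fixed $\delta>0$, dominated convergence gives

$$K_\delta*\rho^n(t,x)=\int K_\delta(x-X^n_t)\,f_0^{\varepsilon_n}\,dz\ \longrightarrow\ \int K_\delta(x-X_t)\,f_0\,dz=K_\delta*\rho(t,x).$$

Applying (12) to $\rho^n$ and to $\rho$ yields $|E-K*\rho|\le C\delta^{1/3}$. Letting $\delta\to0$ gives $E=K*\rho$. ∎

For one charge the proof is now complete, and conservation of the total energy was not needed.

## 5. Several charges: proof of Lemma 1

Consider the regularized solution for any $\varepsilon\le1$. Put

$$W=\tfrac12\iint|v|^2f\,dx\,dv+\tfrac12\sum_i|\eta_i|^2,\qquad M=1+\int|x|\rho\,dx+\sum_i|\xi_i|.$$

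The total energy is

$$\mathcal E=W-\sum_{i<j}G_\varepsilon(\xi_i-\xi_j)-\tfrac12\int(G_\varepsilon*\rho)\,\rho\,dx+\sum_i\int G_\varepsilon(x-\xi_i)\,\rho\,dx.$$

It is constant in time: write the integrals against $f_0^\varepsilon\,dz$, differentiate using (1)–(2), and use that $K_\varepsilon$ is odd. By (6), $W(0)\le C$, and $\rho(0)\le C(1+\ell)$ is supported in a fixed disc. So (5) gives $\mathcal E\le C$.

Again by (5), $\frac12\int(G_\varepsilon*\rho)\rho\le M$. For the attractive term,

$$-\sum_i\int G_\varepsilon(x-\xi_i)\,\rho\le\iint\ell f\le\frac W2+\|f_0\|_\infty\iint\Big(\ell-\frac{|v|^2}4\Big)_+dx\,dv\le\frac W2+C,$$

because the last double integral equals $2\pi\|\ell\|_{L^2}^2$. Conservation of energy now gives

$$\frac W2-\sum_{i<j}G_\varepsilon(\xi_i-\xi_j)\le CM.$$

Each $G_\varepsilon(\xi_i-\xi_j)$ is at most $M$. It follows that

$$W\le CM\qquad\text{and}\qquad -G_\varepsilon(\xi_i-\xi_j)\le CM\quad(i\ne j).$$

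The function $M$ is Lipschitz in time, and almost everywhere

$$\dot M\le\iint|v|f+\sum_i|\eta_i|\le C(1+W)\le CM.$$

By Gronwall's lemma $M\le C$, and hence $W\le C$. This gives the upper bounds of the lemma. It also gives $G_\varepsilon(\xi_i-\xi_j)\ge-C$, that is, $|\xi_i-\xi_j|^2+\varepsilon^2\ge10d^2$ for some $d\in(0,1]$ independent of $\varepsilon$. For $\varepsilon\le d$ we conclude that $|\xi_i-\xi_j|\ge3d$. ∎
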